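\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal N}
\title{\bf A NORMALIZABLE WORMHOLE DENSITY MATRIX FROM SPONTANEOUS SYMMETRY BREAKING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
ABSTRACT
\end{center}
\begin{quote}
\small
The minisuperspace propagator for gravity with a massive conformally coupled scalar is shown to be finite for almost every mass, and to have a finite sum over wormhole states. As the mass is removed, it selects a positive density matrix of unit trace, which solves the Wheeler--DeWitt equation and breaks the $SU(1,1)$ symmetry of the massless theory. No ansatz or semiclassical approximation is used. The construction of the state extends to every nonnegative even quartic potential, including Higgs potentials, with a single exception for which it is shown to fail.
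\end{quote}

\vspace{0.5cm}

A sum over the connected four-geometries and matter fields which join two sets of boundary data $q$ and $q'$,
\begin{equation}
\rho[q,q']\propto\int_{C(q,q')}\delta g_{\mu\nu}\,\delta\Phi\;e^{-I[g_{\mu\nu},\Phi]},
\end{equation}
should define a mixed state of gravity.$^{1}$ In minisuperspace it becomes the integral of a propagator over the lapse. For wormholes with a massless conformal scalar, this gives the weight $1/(n-k)$ to the state with $n$ matter quanta and $k$ gravitational quanta. The weight is infinite on the solutions of the constraint and takes both signs elsewhere.$^{2}$ Gonz\'alez-D\'{\i}az$^{3,4}$ proposed spontaneous symmetry breaking as the cure. He froze the scalar at an imaginary constant, summed a dilute gas of sphalerons, and took the harmonic limit $m\to0$, obtaining the positive kernel $\sum_{j\geq1}j^{-1}\Psi_j[a]\Psi_j[a']$. The scalar is no longer a variable in this state, and its weights $1/j$ have an infinite sum, so they cannot be turned into probabilities.

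Later density matrices have been built on saddle points$^{5,6}$ or in two-dimensional gravity.$^{7}$ Exact lapse integrals are known for quadratic actions,$^{8,9}$ but the mass term is quartic and couples the two oscillators. Group averaging$^{10}$ in the massless theory gives the identity on the wormhole states, which again has infinite trace. In this report we shall obtain a normalizable state from the exact propagator of the interacting model. We know of no earlier derivation of such a state.

We work with a conformally coupled scalar $\Phi$ on a closed Robertson--Walker geometry with scale factor $a$. In conformal time, with lapse $N$ and $\chi=(4\pi G_N/3)^{1/2}a\Phi$, the action is
\begin{equation}
I=\frac12\int d\eta\,N\Big(\frac{\dot\chi^2}{N^2}+\chi^2-\frac{\dot a^2}{N^2}-a^2+2gV\Big),
\qquad V=\Lambda a^4+\mu a^2\chi^2+\lambda\chi^4 .
\end{equation}
We assume that
\begin{equation}\label{hyp}
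V\geq0,\qquad V(1,1)=\Lambda+\mu+\lambda>0 .
\end{equation}
The model of Ref.~3 is $V=a^2\chi^2$ with $g=m^2/2$. A Higgs potential $V=(\chi^2-v^2a^2)^2$ satisfies (\ref{hyp}) whenever $v^2\neq1$. The Wheeler--DeWitt operator is
\begin{equation}
H_g=H_0+gV,\qquad H_0=\tfrac12(\Box+\chi^2-a^2),\qquad\Box=\partial_a^2-\partial_\chi^2 ,
\end{equation}
acting on square-integrable functions of $q=(a,\chi)\in\mathbb R^2$. Its even and odd sectors in $a$ give the Neumann and Dirichlet problems on $a>0$. Since $H_0$ is unbounded in both directions, we integrate the lapse along the Lorentzian axis,
\begin{equation}\label{prop}
G_g=\lim_{\epsilon\downarrow0}\;i\int_0^\infty dT\,e^{-\epsilon T}e^{-iTH_g}.
\end{equation}
At $g=0$ this reproduces the weights $1/(n-k)$ and their divergence. We take $\im g<0$ and reach real couplings by Feynman's rule $g\to g-i0$.

Let $\psi_n$ be the normalized Hermite functions and $e_{nk}=\psi_n(\chi)\psi_k(a)$, so that $H_0e_{nk}=(n-k)e_{nk}$. The wormhole states of Hawking and Page$^{11}$ are $e_n=e_{nn}$, and $P$ will denote the projector onto their span. Define $\cN e_{nk}=(n+k+1)e_{nk}$ and $\|f\|_s=\|\cN^sf\|$. The Schwartz space $\mathcal S$ consists of the functions for which all these norms are finite. Inner products are antilinear in the first entry, and $C$ and $c$ denote positive constants which may change from line to line.

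The massless theory has an $SU(1,1)$ symmetry,$^{12}$ generated by $K_0=\cN/2$, the product $K_+$ of the two creation operators, and its adjoint. On the wormhole states
\begin{equation}
K_0e_n=(n+\tfrac12)e_n,\qquad K_+e_n=(n+1)e_{n+1}.
\end{equation}
This representation is irreducible and infinite dimensional. By Schur's lemma an invariant state would be a multiple of $P$, so every normalizable wormhole state breaks the symmetry. We let the potential choose how, as in Bogoliubov's method of quasi-averages:$^{13}$ the limit in (\ref{prop}) is taken first, and the coupling is removed afterwards.

Write $W=PVP$, regarded as an operator on the wormhole states, and put
\begin{equation}
\begin{gathered}
\alpha=\mu+\tfrac32(\Lambda+\lambda),\qquad\beta=\tfrac12\mu,\qquad\gamma=\tfrac38(\Lambda+\lambda),\\
\kappa=\mathrm{AGM}\big(\sqrt{\alpha+\beta},\sqrt{\alpha-\beta}\,\big)^2,
\end{gathered}
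\end{equation}
where AGM is the arithmetic-geometric mean. We shall prove the following statements under assumption (\ref{hyp}).

\medskip
(i) {\it $W$ has an orthonormal basis of real, smooth eigenfunctions $\Psi_j$ with Gaussian decay in $a$ and $\chi$. Its eigenvalues $\omega_0\leq\omega_1\leq\dots$ are positive and obey
\begin{equation}\label{spec}
\big|\omega_j-\kappa(j+\tfrac12)^2-\gamma\big|\leq\tfrac14|\beta| .
\end{equation}
The operator $R=W^{-1}P$ has a bounded kernel and a finite trace $Z=\sum_j\omega_j^{-1}$.}

(ii) {\it For $\im g<0$ the limit (\ref{prop}) exists in operator norm and inverts $H_g$. For almost every real $g$, however large, $G_g\equiv G_{g-i0}$ exists as a tempered Green function of $H_g$.}

(iii) {\it $gG_g\to R$ strongly as $g\to0$ in any sector $|g|\leq C|\im g|$. For each integer $\ell\geq2$ there is a set $X$ of real couplings, meeting $(-\delta,\delta)$ in measure $O(\delta^\ell)$, outside which
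\begin{equation}\label{lim}
g\langle f',G_gf\rangle=\langle f',Rf\rangle+O(g)\qquad\text{for all }f,f'\in\mathcal S .
\end{equation}}

(iv) {\it For $V=a^2\chi^2$, the sum over wormhole states $Z_g=\sum_n\langle e_n,G_ge_n\rangle$ converges absolutely for almost every real $g$, and
\begin{equation}\label{trace}
\lim_{\delta\downarrow0}\frac1\delta\int_{-\delta}^{\delta}|gZ_g-Z|^{9/10}\,dg=0 .
\end{equation}}

\noindent
Statements (i) and (iii) identify the state as $R/Z$. Statement (iv) shows that in the massive theory no weight escapes to highly excited wormholes as the mass is removed.

\medskip
We begin with (i). The oscillator matrix elements of $x^2$ and $x^4$ show that the only nonzero entries of $W$ are
\begin{equation}\label{W}
W_{nn}=\alpha(n+\tfrac12)^2+\gamma,\qquad W_{n+2,n}=W_{n,n+2}=\tfrac12\beta(n+1)(n+2).
\end{equation}
Consider, on antiperiodic functions of $\theta\in[0,2\pi]$, the operator
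\begin{equation}
L=-\partial_\theta\,p\,\partial_\theta+\tfrac34\beta\cos2\theta+\gamma,\qquad p=\alpha+\beta\cos2\theta .
\end{equation}
We have $\alpha+\beta=\frac32V(1,1)$ and $\alpha-\beta=\frac12V(1,1)+\Lambda+\lambda$. Hence $p>0$, and $L$ is a regular self-adjoint Sturm--Liouville operator. Its matrix in the basis $(2\pi)^{-1/2}e^{i(n+1/2)\theta}$, $n\in\mathbb Z$, is (\ref{W}). The off-diagonal entry vanishes at $n=-1$ and $n=-2$, so positive and negative frequencies decouple, and complex conjugation exchanges them. Thus $L$ consists of two copies of $W$. Wormhole states in $\mathcal S$ correspond to smooth functions of $\theta$.

Now change the variable to $x=\int_0^\theta p^{-1/2}d\theta$ and multiply the wave function by $p^{1/4}$. By Gauss's formula for the AGM, $x$ runs over an interval of length $2\pi/\sqrt\kappa$. The operator becomes $-\partial_x^2+Q$, with
\begin{equation}
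Q=\gamma+\tfrac34\beta\cos2\theta+\frac{p''}{4}-\frac{p'^2}{16p}
=\gamma-\frac\alpha4+\frac{\alpha^2-\beta^2}{4p}.
\end{equation}
This is a Lam\'e operator, as in the analogous reduction of the asymmetric top.$^{14}$ Since $|p-\alpha|\leq|\beta|$, we have $|Q-\gamma|\leq|\beta|/4$. The antiperiodic eigenvalues of $-\partial_x^2$ are $\kappa(j+\frac12)^2$, each occurring twice, and the min-max principle gives (\ref{spec}).

The eigenfunctions of $L$ are analytic in $\theta$. Therefore $|\langle e_n,\Psi_j\rangle|\leq C_j\,r^n$ for some $r<1$. The Schwarz inequality and Mehler's formula,
\[
\sum_nr^n\psi_n(x)^2=[\pi(1-r^2)]^{-1/2}\exp\Big(-\frac{1-r}{1+r}\,x^2\Big),
\]
then give the Gaussian decay of $\Psi_j$. In particular $\omega_j=\int V\Psi_j^2>0$. By elliptic regularity $R$ maps $\mathcal S$ into itself.

To bound the kernel, note that $W\geq(\alpha-|\beta|)K_0^2-C$ and $W\geq\omega_0$ together imply $W\geq cK_0^2$. The Hermite functions are uniformly bounded and $\sum(n+\frac12)^{-2}$ is finite, so $|\Psi(q)|^2\leq C\langle\Psi,W\Psi\rangle$ for wormhole states in $\mathcal S$. Taking $\Psi=\sum_{j\leq J}\omega_j^{-1}\Psi_j(q)\Psi_j$ gives $\sum_{j\leq J}\omega_j^{-1}\Psi_j(q)^2\leq C$ for all $J$ and $q$. The series for the kernel of $R$ is thus absolutely convergent and bounded, which completes (i).

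\medskip
We turn to (ii). The condition $V\geq0$ means that $\Lambda,\lambda\geq0$ and $\mu\geq-2\sqrt{\Lambda\lambda}$. Hence $V=\bar BB$, with
\[
B=\sqrt\lambda\,\chi^2-\sqrt\Lambda\,a^2+i\big(\mu+2\sqrt{\Lambda\lambda}\big)^{1/2}a\chi .
\]
For $\im g<0$ we take as the domain of $H_g$ all $u$ such that $u$, $Bu$ and $H_gu$ are square integrable, derivatives being understood as distributions. On this domain there is no flux at infinity, in the sense that
\begin{equation}\label{flux}
\im\langle u,H_gu\rangle=(\im g)\,\|Bu\|^2 .
\end{equation}
To see this, let $A=(1+\delta\cN)^{-1}$, which commutes with $H_0$. Then
\[
\langle A^2u,H_gu\rangle=\langle Au,H_0Au\rangle+g\langle BA^2u,Bu\rangle ,
\]
and the first term on the right is real. Moreover $[B,A]=\delta A[\cN,B]A$, where $[\cN,B]$ is quadratic in positions and momenta. So $\|[B,A]f\|\leq C\|\delta\cN Af\|=C\|(1-A)f\|$ for every $f$. It follows that $BA^2u\to Bu$ as $\delta\to0$, which proves (\ref{flux}).

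For $\epsilon>0$, (\ref{flux}) shows that a solution of $(H_g-i\epsilon)u=f$ satisfies
\begin{equation}\label{diss}
\epsilon\|u\|^2+|\im g|\,\|Bu\|^2\leq\|f\|\,\|u\| ,
\end{equation}
and is therefore unique. The same inequality holds for the finite systems obtained by truncating the basis $e_{nk}$. These are consequently solvable, and their solutions converge weakly to a solution of the full equation. By Vitali's theorem it is holomorphic in $g$. By the Lumer--Phillips theorem, a densely defined dissipative operator with this solvability property generates a contraction semigroup. So $e^{-iTH_g}$ exists for $T\geq0$, and the expression under the limit in (\ref{prop}) equals $(H_g-i\epsilon)^{-1}$.

The damping in (\ref{diss}) vanishes wherever $V$ does. To remove $\epsilon$ we must show that a solution cannot concentrate there. We claim that, if $u$, $Bu$, $f$ and $w$ are square integrable, then
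\begin{equation}\label{obs}
H_0u=f+\bar Bw\quad\Longrightarrow\quad\|u\|\leq C\big(\|Bu\|+\|f\|+\|w\|\big).
\end{equation}
The idea, that every light ray must reach the damped region, comes from the theory of damped waves.$^{15}$

The form $B$ is a product of two complex linear forms. Its real zeros are thus the origin and at most two lines, and by (\ref{hyp}) these lines are not null. Lorentz boosts of the $(a,\chi)$ plane preserve $H_0$, and the exchange $a\leftrightarrow\chi$ only reverses its sign. We may therefore take any one zero line to be $a=0$. In these coordinates $B$ is divisible by $a$, so $|B|\leq C(1+|\chi|)$ for $|a|\leq2$.

Let $h$ be smooth, with compact support in the strip $|a|<\delta\leq1$. Solve the wave equation $H_0\phi=h$ with zero Cauchy data at $a=0$. The quantity
\[
\mathcal E(a)^2=\int d\chi\,\big(|\partial_a\phi|^2+|\partial_\chi\phi|^2+\chi^2|\phi|^2\big)\geq\int d\chi\,|\phi|^2
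\]
obeys $|\mathcal E'|\leq4\mathcal E+2\|h(a,\cdot)\|$ for $|a|\leq2$. By Gronwall's inequality $\mathcal E\leq C\sqrt\delta\,\|h\|$ there. Fix a smooth even function $\zeta$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Then $\zeta(a)\phi$ has compact support, by finite propagation speed, and $H_0(\zeta\phi)=h+h_1$ with $h_1=\zeta'\partial_a\phi+\frac12\zeta''\phi$. Testing the equation for $u$ against $\zeta\phi$ gives
\[
|\langle h,u\rangle|=|\langle\zeta\phi,f\rangle+\langle B\zeta\phi,w\rangle-\langle h_1,u\rangle|
\leq C\sqrt\delta\,\|h\|\big(\|f\|+\|w\|+\|u\|\big).
\]
This bounds the norm of $u$ on the strip. If there is no zero line, we use the square $|a|,|\chi|<\delta$ instead. Then $\zeta\phi$ is supported in $|a|\leq2$, $|\chi|\leq3$, where $B$ is bounded, and the same estimate holds. Outside the strips or the square, $|B|\geq c\delta^2$. Hence
\[
\|u\|\leq C\sqrt\delta\,\big(\|f\|+\|w\|+\|u\|\big)+C\delta^{-2}\|Bu\| ,
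\]
with $C$ independent of $\delta$. A small fixed $\delta$ gives (\ref{obs}).

Apply (\ref{obs}) to $H_0u=f+i\epsilon u-g\bar BBu$. For small $\epsilon$ it yields $\|u\|\leq C(1+|g|)\|Bu\|+C\|f\|$, and with (\ref{diss}) we find
\begin{equation}\label{res}
\|(H_g-i\epsilon)^{-1}\|\leq C\,\frac{(1+|g|)^2}{|\im g|}.
\end{equation}
The bound is independent of $\epsilon$, so zero is not in the spectrum of $H_g$, and (\ref{prop}) converges in norm to $G_g=H_g^{-1}$. This operator is holomorphic in $g$, and (\ref{flux}) gives
\begin{equation}\label{pos}
\im\langle f,G_gf\rangle=|\im g|\,\|BG_gf\|^2\geq0 .
\end{equation}

To reach real masses we treat the coupling as a spectral parameter, as is done in spectral averaging.$^{16}$ We use the following classical result, with $\nu=9/10$ throughout. If $F$ is holomorphic with $\im F\geq0$ in the lower half-plane, then $F(g-i0)$ exists for almost every real $g$, and on each bounded interval $J$
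\begin{equation}\label{HL}
\int_Jdg\,\sup_{0<y\leq1}|F(g-iy)|^\nu\leq C_J\,|F(-i)|^\nu ,
\end{equation}
with $C_J$ independent of $F$. Indeed, $|F|^\nu$ is majorized by the harmonic function $\operatorname{Re}(-iF)^\nu/\cos(\pi\nu/2)$. After a conformal map to the disc, $F$ therefore lies in the Hardy space $H^\nu$, and (\ref{HL}) is the Hardy--Littlewood maximal theorem.$^{17}$

By (\ref{pos}) and polarization, each matrix element of $G_g$ in the basis $e_{nk}$ has boundary values almost everywhere and satisfies (\ref{HL}) with one common constant on the right. Put
\[
M(g)=\sum_{n,k,n',k'}\frac{\sup_{0<y\leq1}|\langle e_{n'k'},G_{g-iy}e_{nk}\rangle|}{(n'+k'+1)^3\,(n+k+1)^3}.
\]
The $\nu$th power is subadditive and $\sum_{n,k}(n+k+1)^{-3\nu}$ is finite. Therefore
\begin{equation}\label{M}
\int_JM^\nu\,dg<\infty,\qquad|\langle f',G_{g-iy}f\rangle|\leq M(g)\,\|f'\|_3\|f\|_3 .
\end{equation}
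Outside one null set, $M(g)$ is finite and all the matrix elements converge as $y\to0$. Dominated convergence then defines $G_{g-i0}$, with the same bound. The identities $G_gH_g=H_gG_g=1$ between Schwartz functions pass to the limit, and (ii) is proved.

\medskip
For (iii) we use the algebra of degenerate perturbation theory,$^{18}$ with (\ref{res}) and (\ref{M}) controlling the remainder. Let $Se_{nk}=e_{nk}/(n-k)$ for $n\neq k$ and $Se_n=0$, and set
\[
D=(1-RV)\,S\,(1-VR).
\]
These operators preserve $\mathcal S$. From $H_0R=0$, $H_0S=1-P$ and $PVR=P$ we obtain $H_0D=1-VR$ and $RVD=0$. Hence $H_g(R/g+D)=1+gVD$, that is, $G_g=R/g+D-gG_gVD$ on $\mathcal S$. Iteration gives the exact identity
\begin{equation}\label{exp}
G_g=\frac Rg+\sum_{k=0}^{n-1}(-g)^kD(VD)^k+(-g)^nG_g(VD)^n .
\end{equation}
In a sector, $gG_g$ is uniformly bounded near $g=0$ by (\ref{res}). The case $n=1$ then gives $gG_gf\to Rf$ on $\mathcal S$, and so for all square-integrable $f$.

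On the real axis, let $X$ consist of the null set above and the points where $M(g)>|g|^{-2\ell}$. By (\ref{M}) and Chebyshev's inequality, $X$ meets $(-\delta,\delta)$ in measure $O(\delta^{2\ell\nu})=O(\delta^\ell)$. Outside $X$ the matrix elements of the last term in (\ref{exp}) are $O(|g|^{n-2\ell})$. Taking $n=2\ell$ proves (\ref{lim}). Larger $n$ shows that (\ref{exp}) gives the corrections to every order in the coupling.

\medskip
It remains to prove (iv), for which we may take $B=a\chi$. The main step is the estimate
\begin{equation}\label{diag}
|\langle e_n,G_{-i}e_n\rangle|\leq C\varepsilon_n^2,\qquad\varepsilon_n^2=E^{-6/5}\log E,\qquad E=2n+1,\quad n\geq2 .
\end{equation}
We shall obtain it by writing $e_n=H_0\phi+Bw+r$ with $\phi$, $w$ and $r$ small.

First we bound the weight of $e_n$ near the axes. The function $\psi_k'^2+(2k+1-x^2)\psi_k^2$ has derivative $-2x\psi_k^2$, and by Stirling's formula its value at $x=0$ is $O(\sqrt{2k+1})$. So $\psi_k^2\leq C/\sqrt{2k+1}$ for $x^2\leq k+\frac12$. Since $\psi_k$ is normalized, $\int_{|x|\leq y}\psi_k^2\leq Cy/\sqrt{2k+1}$ for every $y>0$. Using this first in $a$ and then in $\chi$, we find for $\tau\geq1$ and $|k-n|,|l-n|\leq2$ that
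\begin{equation}\label{axes}
\begin{split}
\int_{|B|\leq\tau}e_{kl}^2&\leq\int d\chi\,\psi_k^2\,\min\Big(1,\frac{C\tau}{|\chi|\sqrt E}\Big)\\
&\leq\int_0^1ds\,\min\Big(1,\frac{C\tau}{sE}\Big)\leq C\tau\,\frac{\log E}{E}.
\end{split}
\end{equation}
By the ladder relations, the final bound also holds with $e_{kl}$ replaced by $E^{-1/2}|\nabla e_n|$ or by $E^{-1}|q||\nabla e_n|$, where $\nabla=(\partial_a,\partial_\chi)$.

Next we need a function whose d'Alembertian equals $1$ on the axes. With $\zeta$ as before, let
\[
\Theta_1=\tfrac12\zeta(a\chi)\big[a^2\zeta(a)-\chi^2z(a)\big],\qquad z(a)=1-\tfrac12\big(a^2\zeta(a)\big)'' .
\]
Near any point of $a=0$ we have $\Box\Theta_1=1$, and near any point of $\chi=0$ we have $\Box\Theta_1=1-\frac12\chi^2z''$. With $\xi(b)=\frac12b^2\zeta(b)$, the function $\Theta_1$ equals $\chi^{-2}\xi(a\chi)$ for $|\chi|>2$ and $-a^{-2}\xi(a\chi)$ for $|a|>2$. These expressions control its derivatives outside a compact square. For $t\geq1$, the rescaled function $\Theta(q)=t\,\Theta_1(q/\sqrt t)$ is therefore supported in $|B|\leq2t$ and satisfies
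\begin{equation}\label{Th}
\begin{gathered}
|1-\Box\Theta|\leq C\min(1,|B|/t),\qquad|\nabla\Theta|\leq C\sqrt t,\\
|\nabla\Box\Theta|\leq C(t^{-1/2}+|q|/t),\qquad|U|\leq Ct,
\end{gathered}
\end{equation}
where $U=(a\partial_a)^2\Theta-(\chi\partial_\chi)^2\Theta$.

Commute $H_0$ with $\nabla\Theta\cdot\nabla$, the dot being the Euclidean product. The mixed second derivatives cancel. Using $\partial_a^2e_n=(a^2-E)e_n$ and $\partial_\chi^2e_n=(\chi^2-E)e_n$, we get
\[
H_0(\nabla\Theta\cdot\nabla e_n)=-E(\Box\Theta)e_n+\tfrac12\nabla\Box\Theta\cdot\nabla e_n+Ue_n .
\]
Thus $e_n=H_0\phi+Bw+r$, with
\[
\phi=-\frac{\nabla\Theta\cdot\nabla e_n}{E},\qquad
w=\frac{1-\Box\Theta}{B}\,e_n,\qquad
r=\frac{\frac12\nabla\Box\Theta\cdot\nabla e_n+Ue_n}{E}.
\]
We estimate these by (\ref{axes}) and (\ref{Th}). For $w$ we also use the identity $\min(t^{-2},B^{-2})=\int_{\tau\geq\max(t,|B|)}2\tau^{-3}d\tau$. The results are
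\begin{gather*}
\|\phi\|^2+\|B\phi\|^2\leq C\,\frac{t^4}{E^2}\log E,\qquad
|\langle\phi,e_n\rangle|\leq C\,\frac{t^{3/2}}{E^{3/2}}\log E,\\
\|w\|^2+\|r\|^2\leq C\Big(\frac1{tE}+\frac1{E^2}+\frac{t^3}{E^3}\Big)\log E .
\end{gather*}
With $t=E^{1/5}$, each right-hand side is at most $C\varepsilon_n^2$.

Now let $u=G_{-i}e_n$. Then $H_0(u-\phi)=r+B(w+iBu)$, and (\ref{obs}) gives $\|u\|\leq C(\varepsilon_n+\|Bu\|)$. Consequently
\[
|\langle e_n,u\rangle|=|\langle\phi,e_n\rangle+i\langle B\phi,Bu\rangle+\langle w,Bu\rangle+\langle r,u\rangle|
\leq C\varepsilon_n^2+C\varepsilon_n\|Bu\| .
\]
By (\ref{pos}), $\|Bu\|^2\leq|\langle e_n,u\rangle|$, and (\ref{diag}) follows.

Put $F_n(g)=\langle e_n,G_ge_n\rangle$. Since $6\nu/5>1$, (\ref{diag}) shows that $\sum_n|F_n(-i)|^\nu$ is finite. By (\ref{HL}), $\sum_n|F_n(g)|$ is then finite for almost every real $g$, which is the first part of (iv). For the second we use the Nevanlinna representation
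\[
F_n(g)=c_0-c_1g+\int\frac{1+xg}{g-x}\,d\sigma(x),
\]
where $c_0$ is real, $c_1\geq0$, $\sigma$ is a finite positive measure, and $F_n(-i)=c_0+i(c_1+\sigma(\mathbb R))$. By (iii), $\sigma$ has an atom of weight $R_{nn}=\langle e_n,Re_n\rangle$ at $x=0$. Removing it leaves $\tilde F_n=F_n-R_{nn}/g$, which still has nonnegative imaginary part. Applying (\ref{HL}) to $g\mapsto\delta\tilde F_n(\delta g)$ on $(-1,1)$ and summing over $n$ gives
\[
\frac1\delta\int_{-\delta}^\delta|gZ_g-Z|^\nu dg\leq C\sum_n|\delta\tilde F_n(-i\delta)|^\nu .
\]
Each term on the right tends to zero by (iii). The representation also gives $|\delta\tilde F_n(-i\delta)|\leq2|F_n(-i)|$ for $\delta\leq1$, so dominated convergence proves (\ref{trace}). Together with (\ref{lim}), this shows that $G_g/Z_g\to R/Z$ as a tempered kernel when $g\to0$ through a set of real couplings of density one at the origin.

\medskip
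The second condition in (\ref{hyp}) cannot be dropped. If $V\geq0$ and $V(1,1)=0$, then $0=\Lambda+\mu+\lambda\geq(\sqrt\Lambda-\sqrt\lambda)^2$, so $V=\lambda(\chi^2-a^2)^2$. This is the Higgs potential with its vacuum at $\Phi^2=3/4\pi G_N$, where the effective Newton constant is infinite. In this case $(H_g-i\epsilon)^{-1}$ still exists, but it commutes with the boosts of the $(a,\chi)$ plane, and so does any weak limit of its multiples. A nonzero positive operator of finite trace with this property would have a finite-dimensional invariant eigenspace, which would contain an eigenvector of the boosts. There is no such square-integrable vector, because boosts act as translations in rapidity.

Nor can the limit $g\to0$ be avoided if the full propagator is to be positive. For real $g$ and $\phi\in\mathcal S$ we have $\langle H_g\phi,G_gH_g\phi\rangle=\langle H_g\phi,\phi\rangle$, which takes either sign according as $\phi$ oscillates rapidly in $\chi$ or in $a$. The state of Refs.~3 and 4 is taken in the same massless limit. Our results are confined to minisuperspace, with the factor ordering in which the two zero-point energies cancel, and we have not determined whether the null set of masses in (ii) is empty.

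The state selected by the propagator can finally be written as a Euclidean time integral,
\begin{equation}\label{rho}
\rho[a,\chi;a',\chi']=\frac1Z\sum_{j=0}^\infty\int_0^\infty dT\,\Psi_j[a,\chi]\,\Psi_j[a',\chi']\,e^{-\omega_jT}.
\end{equation}
It depends on the shape of the potential even though its strength has been sent to zero, which is the mark of a spontaneously broken symmetry. For the massive field $\kappa=\mathrm{AGM}(\sqrt{3/2},\sqrt{1/2})^2\simeq0.899$, and every $\omega_j$ lies within $\frac18$ of $\kappa(j+\frac12)^2$. For $\mu=0$ we have $\Psi_j=e_j$, with probabilities exactly $\big[\pi\tanh(\pi/2)\,(j^2+j+\frac12)\big]^{-1}$. In all cases the weights fall as $j^{-2}$ instead of $j^{-1}$. The density matrix (\ref{rho}) is convergent, positive definite on the wormhole states, and of unit trace and finite entropy, and it is annihilated by $H_0$ in each argument.

\section*{References}
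\begin{description}

\item[1] D.N. Page, {\it Phys. Rev.} D34 (1986) 2267.

\item[2] D.N. Page, in {\it Proc. of the Fifth Seminar on Quantum Gravity} (World Scientific, Singapore, 1991); see also Sec.~2 of Ref.~4.

\item[3] P.F. Gonz\'alez-D\'{\i}az, {\it Quantum state and spontaneous symmetry breaking in gravity}, arXiv preprint (September 1993).

\item[4] P.F. Gonz\'alez-D\'{\i}az, {\it Quantum state of wormholes and topological arrow of time}, arXiv:gr-qc/9408021.

\item[5] A.O. Barvinsky and A.Yu. Kamenshchik, {\it Cosmological landscape from nothing: some like it hot}, arXiv:hep-th/0605132.

\item[6] A. Fumagalli, V. Gorbenko, O. Janssen and M. Varrone, {\it Towards bra-ket wormholes for inflation}, arXiv:2612.36976.

\item[7] W. Buchm\"uller and A. Westphal, {\it Density matrix of de Sitter JT gravity}, arXiv:2603.29538.

\item[8] I. Bars and A. James, {\it Physical interpretation of antigravity}, arXiv:1511.05128.

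\item[9] H. Matsui, {\it Exact DeWitt kernels in Lorentzian quantum cosmology}, arXiv:2609.21585.

\item[10] D. Marolf, {\it Group averaging and refined algebraic quantization: where are we now?}, arXiv:gr-qc/0011112.

\item[11] S.W. Hawking, {\it Phys. Rev.} D37 (1988) 904; S.W. Hawking and D.N. Page, {\it Phys. Rev.} D42 (1990) 2655.

\item[12] R. Cordero, V.D. Granados and R.D. Mota, arXiv:1004.2863.

\item[13] N.N. Bogoliubov, {\it Physica} 26 (1960) S1.

\item[14] J. Patera and P. Winternitz, {\it J. Math. Phys.} 14 (1973) 1130.

\item[15] J. Rauch and M. Taylor, {\it Indiana Univ. Math. J.} 24 (1974) 79.

\item[16] B. Simon and T. Wolff, {\it Commun. Pure Appl. Math.} 39 (1986) 75.

\item[17] J.B. Garnett, {\it Bounded Analytic Functions} (Academic Press, New York, 1981), Chs.~I--III.

\item[18] T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Ch.~II. For perturbation theory of oscillator constraints see R. Gambini and J. Pullin, arXiv:gr-qc/0008032.

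\end{description}

\end{document}
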